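# The two largest letters: a short proof of the Chebyshev formula for permutation statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tirrell and Zhuang expressed the generating function for permutations by peaks, valleys, double ascents and double descents in terms of Chebyshev polynomials. We prove their theorem by counting signed derangements in two ways. Sorting by the type of the second largest letter gives the Chebyshev recurrence. Sorting by the cycle of the largest letter gives the formula. The companion theorem for derangements then follows from $1-1=0$. The proof uses no tilings, valley-hopping or grammars, and there is no differential equation to solve.

## 1. The theorem

Give a letter $b$ with left neighbour $a$ and right neighbour $c$ a type and a weight, where $p,q,u,v$ are indeterminates:

| type of $b$ | condition | weight |
|---|---|---|
| peak | $a<b>c$ | $p$ |
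| valley | $a>b<c$ | $q$ |
| double ascent | $a<b<c$ | $u$ |
| double descent | $a>b>c$ | $v$ |

We apply this to two kinds of objects.

- In a *word* $\pi_1\cdots\pi_n$ of distinct integers, the left and right neighbours of $\pi_i$ are $\pi_{i-1}$ and $\pi_{i+1}$, where $\pi_0=\pi_{n+1}=\infty$.
- In a *derangement* $\sigma$ (a permutation without fixed points), the left and right neighbours of $b$ are $\sigma^{-1}(b)$ and $\sigma(b)$. We write $b\to c$ when $\sigma(b)=c$, and $\operatorname{cyc}\sigma$ for the number of cycles.

The weight $\operatorname{wt}$ of either object is the product of the weights of its letters. It is unchanged by order-preserving relabelling.

Let $P_n$ be the total weight of the $n!$ words that arrange $[n]=\{1,\dots,n\}$. Let $D_n$ be the total weight of the set $\mathfrak D_n$ of derangements of $[n]$, with $D_0=1$. Put

$$P=\sum_{n\ge1}P_n\frac{x^n}{n!},\qquad D=\sum_{n\ge0}D_n\frac{x^n}{n!}.$$

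Define the Chebyshev polynomials $U_n=U_n(s,t)$ and the series $V$ by

$$U_0=1,\quad U_1=2t,\quad U_n=2tU_{n-1}-sU_{n-2},\qquad V=\sum_{n\ge2}U_{n-2}\frac{x^n}{n!}.$$

All series are formal, and a prime denotes $\partial/\partial x$.

**Theorem** (Tirrell–Zhuang [10]). *With $s=pq$ and $t=(u+v)/2$,*

$$\text{(a)}\quad P=\frac{qV'}{1-sV},\qquad\qquad\text{(b)}\quad D=\frac1{1-sV}.$$

The main result of [10], Theorem 3 there, is (a) with $(p,q,u,v)=(s,1,t,t)$. The same case of (b) is their Theorem 7. The four-variable statements above are their Theorems 4 and 8. Their Theorem 1 is the special case recorded in Section 4.

## 2. Earlier proofs, and what is new

**Earlier proofs.** In closed form, (a) is due to Carlitz and Scoville [2]; see also [9, Exercise 1.61]. The closed form of (b) is contained in a formula of Zeng [11], which also records cycles and fixed points. The following three routes to (a) are the relevant ones for comparison.

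1. Tirrell and Zhuang [10] expand the right side as a sum over ordered set partitions with tiled blocks. They cancel dominoes against block boundaries. They then match the surviving coloured objects with permutations by valley-hopping. For (b) they also use Foata's fundamental transformation and cyclic valley-hopping.

2. Fu [6] uses a context-free grammar and a grammatical labelling of permutations, followed by calculations with closed forms. See [3] for an account of this method.

3. The simplest earlier proof I know is the textbook one; compare [5, Chapter III]. Splitting a word at its largest letter, which has one of four types, gives the Riccati equation
$$P'=q+(u+v)P+pP^2.$$
One converts the Chebyshev recurrence into $V''=1+2tV'-sV$. One then checks by the quotient rule that $qV'/(1-sV)$ solves the Riccati equation, and appeals to uniqueness of solutions. For (b), cutting out the cycle of the largest letter gives a further equation, $D'=pPD$, which is then integrated.

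**Ideas taken from elsewhere.** Ksavrelof and Zeng [7] derived generating functions for excedances by evaluating sums with weight $-1$ per cycle and applying the exponential formula. I follow their strategy of computing the signed sum first. Cancelling terms by a transposition is standard, and it is used for excedances in [1, 8]. Cutting a cycle at its largest letter is classical.

The value of the signed sum below is also known, as the case of Zeng's formula with cycle weight $-1$ and no fixed points. See [4, 8] for continued fractions at that weight.

**What is new.** The contribution is the proof, which to my knowledge has not appeared before. Its key observation is that, among signed derangements, the four possible types of the second largest letter contribute the factors $u$, $v$, $-pq$ and $0$. These are the coefficients of the Chebyshev recurrence. The theorem then becomes a double count, in all four variables at once. The proof uses none of the results cited above.

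## 3. The proof

Let

$$w_n=\sum_{\sigma\in\mathfrak D_n}(-1)^{\operatorname{cyc}\sigma}\operatorname{wt}(\sigma),\qquad W=\sum_{n\ge0}w_n\frac{x^n}{n!},$$

so that $w_0=1$ and $w_1=0$.

**The second largest letter.** Let $n\ge2$, and sort $\mathfrak D_n$ by the type of $m=n-1$. The only letter larger than $m$ is $n$.

- *Double ascent.* Here $a\to m\to n$ with $a<m$. Deleting $m$ from its cycle is a bijection onto the derangements of $[n]\setminus\{m\}$; the inverse inserts $m$ just before $n$. The number of cycles and the types of the other letters are unchanged. The contribution is $u\,w_{n-1}$.

- *Double descent.* Here $n\to m\to a$ with $a<m$. The same deletion gives $v\,w_{n-1}$.

- *Valley.* Both neighbours of $m$ equal $n$, so $(m\ n)$ is a cycle, of signed weight $-pq$. The contribution is $-pq\,w_{n-2}$.

- *Peak.* This happens exactly when $m\to a$ and $n\to b$ with $a,b<m$. Replacing these arrows by $m\to b$ and $n\to a$ is an involution on this class. All four arrows go from a larger letter to a smaller one, so no letter changes type. We have multiplied $\sigma$ by a transposition, so the sign changes. The contribution is $0$.

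Therefore

$$w_n=2t\,w_{n-1}-s\,w_{n-2}\qquad(n\ge2).\tag{1}$$

This is the Chebyshev recurrence, with $w_2=-sU_0$ and $w_3=-sU_1$. Hence $w_n=-sU_{n-2}$ for $n\ge2$, that is,

$$W=1-sV.\tag{2}$$

**The largest letter.** Now sort $\mathfrak D_{n+1}$ by the cycle $(n+1,\pi_1,\dots,\pi_k)$ containing $n+1$, where $k\ge1$. The letter $n+1$ is a peak, and it acts as $\infty$ at both ends of the word $\pi_1\cdots\pi_k$. So this cycle has signed weight $-p\operatorname{wt}(\pi_1\cdots\pi_k)$. The other cycles form an arbitrary derangement of the remaining $n-k$ letters. Thus

$$w_{n+1}=-p\sum_{k=1}^n\binom nk P_k\,w_{n-k},\qquad\text{that is,}\qquad W'=-pPW.\tag{3}$$

By (2), this reads $pqV'=pP(1-sV)$. Cancelling the indeterminate $p$ and dividing by $1-sV$, which has constant term $1$, proves (a).

**Part (b).** The coefficient of $x^n/n!$ in $DW$ is the total weight of the derangements of $[n]$ in which each cycle is assigned either to $D$, with sign $+1$, or to $W$, with sign $-1$. It therefore equals

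$$\sum_{\sigma\in\mathfrak D_n}(1-1)^{\operatorname{cyc}\sigma}\operatorname{wt}(\sigma),$$

which is $0$ for $n\ge1$. So $DW=1$, and (2) gives (b). ∎

## 4. An example and special cases

**The case $n=4$.** The nine derangements of $[4]$ are sorted as follows.

| type of $3$ | derangements | signed weight |
|---|---|---|
| double ascent | $(4\,1\,2\,3),\ (4\,2\,1\,3)$ | $-su(u+v)$ |
| double descent | $(4\,3\,1\,2),\ (4\,3\,2\,1)$ | $-sv(u+v)$ |
| valley | $(4\,3)(2\,1)$ | $s^2$ |
| peak | $(4\,1\,3\,2)\leftrightarrow(4\,2)(3\,1)$ and $(4\,2\,3\,1)\leftrightarrow(4\,1)(3\,2)$ | $0$ |

The total is $w_4=-s(4t^2-s)=-sU_2$.

**Theorem 1 of [10].** The work of Tirrell and Zhuang began with the observation that two series are logarithmic derivatives. Both cases come from putting $p=-1$ in (3), which gives $P=W'/W$.

First take $(p,q,u,v)=(-1,1,1,-1)$. The descents of a word start exactly at its peaks and double descents, so $P_n$ is the Eulerian polynomial $\sum_\pi y^{\operatorname{des}\pi}$ at $y=-1$. Recurrence (1) becomes $w_n=w_{n-2}$, giving $1,0,1,0,\dots$. Hence $P$ is the logarithmic derivative of $\cosh x$.

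Next take $(p,q,u,v)=(-1,1,1,1)$. Now $P_n$ is the peak polynomial $\sum_\pi y^{\operatorname{pk}\pi}$ at $y=-1$. Recurrence (1) becomes $w_n=2w_{n-1}+w_{n-2}$. Hence $P$ is the logarithmic derivative of the exponential generating function of the Pell numbers $1,0,1,2,5,12,\dots$. The unusual initial values $1,0$ used in [10] are simply the numbers of derangements of zero letters and of one letter.

**Closed forms.** Let $\alpha+\beta=u+v$ and $\alpha\beta=pq$. By (1), $w_n=(\alpha\beta^n-\beta\alpha^n)/(\alpha-\beta)$. Then (3) and $DW=1$ give the formula of Carlitz and Scoville and its cyclic analogue:

$$P=q\,\frac{e^{\alpha x}-e^{\beta x}}{\alpha e^{\beta x}-\beta e^{\alpha x}},\qquad D=\frac{\alpha-\beta}{\alpha e^{\beta x}-\beta e^{\alpha x}}.$$

## 5. Why the proof is simpler

Compared with [10], the proof needs no ordered set partitions, tilings, coloured permutations or group actions. Its only involution is multiplication by the fixed transposition $(n-1\ \ n)$. Compared with [6], it needs no grammar, labelling or closed-form calculation.

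The Riccati proof is also short, and it is the closest competitor. To obtain (a) and (b), both proofs sort by the four types of one letter and cut out the cycle of the largest letter. They differ in the peak case.

For words, the peak case produces the nonlinear term $pP^2$. The Riccati proof must then supply the proposed answer or a linearizing substitution, verify an equation, invoke uniqueness, and integrate a second equation.

For signed derangements, the peak case contributes zero, and those steps disappear. The three remaining cases are the defining recurrence of the Chebyshev polynomials, and the count (3) is the theorem itself with its denominator cleared. The formula need not be known in advance, and each part of it is explained: the denominator $1-sV$ counts signed derangements, and the derivative in the numerator singles out their largest letter.
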